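\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arcosh}{arcosh}
\newtheorem{claim}{Claim}[section]
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{corollary}[claim]{Corollary}
\newtheorem{remarks}[claim]{Remarks}
\newenvironment{proof}[1][Proof]{\noindent\textsl{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}

\begin{document}

\title{Curvature-induced binding and the M\"obius energy of a curve in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract.} We consider a $\delta$ interaction with coupling
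parameter $\alpha$ on an infinite curve $\Gamma\subset\R^3$. The
eigenvalues below the threshold $\zeta_0$ of the straight wire are written
as $\zeta_0\cosh^2\theta_j$. We prove that $\sum_j\theta_j$, integrated over
$\alpha$, is comparable to the M\"obius energy of $\Gamma$. The constants
are absolute, the curve need not be smooth, and the upper bound also holds at
each fixed $\alpha$. Consequently, the bound states control the crossing
number of the knot tied in the wire, and they characterize Weil--Petersson
curves. For closed $C^2$ curves we express the M\"obius energy exactly through
the couplings at which the bound states appear.}
\end{quote}


\section{Introduction}

A quantum particle guided along a curve is trapped by the bends of that
curve. This was discovered for tubes with hard walls \cite{ES, GJ} and later
established for leaky wires, where the guiding is done by a $\delta$
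interaction. Exner and Ichinose \cite{EI} treated wires in the plane, and
Exner and Kondej \cite{EK1} wires in space; see \cite{Ex} for a review. The
theorem of \cite{EK1} states that a smooth, asymptotically straight curve
other than a line produces an eigenvalue below the threshold $\zeta_0$ of the
straight wire.

An existence theorem leaves open how much a given curve binds, and which
geometric quantity the binding measures. For a fixed smooth curve in the
strong-coupling limit the answer is given by the operator
$-d^2/ds^2-\frac14k^2$, where $k$ is the curvature \cite{EK2}. That limit
suppresses the tunneling between different parts of the wire. Among the
non-asymptotic results there are a lower bound on the spectrum of a wire in
the plane \cite{LLP}, and, for loops in $\R^3$, estimates of the number of
negative eigenvalues and an isoperimetric inequality \cite{BFK}.
Lieb--Thirring inequalities for geometrically induced states are known for
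locally perturbed hard-wall guides \cite{ELW}. We know of no two-sided
estimate of the whole curvature-induced spectrum of a leaky wire, and of no
result linking this spectrum with the way the wire is knotted.

The aim of this paper is to provide both. Write the eigenvalues below
$\zeta_0$ as $\zeta_0\cosh^2\theta_j$. Our main result, Theorem~\ref{main},
says that
\begin{equation} \label{intro}
 \int_\R \sum_j\theta_j(\alpha)\,d\alpha \;\asymp\;
 \int_{\R^2}\left(\frac1{|\gamma(s)-\gamma(t)|^2}
 -\frac1{|s-t|^2}\right)ds\,dt\,,
\end{equation}
where $\gamma$ is the arc-length parametrization. The constants implied by
$\asymp$ do not depend on the curve at all, however sharply it bends and
however densely it is tangled. The right-hand side is the M\"obius energy,
introduced in knot theory by O'Hara \cite{OH} and studied by Freedman, He and
Wang \cite{FHW}. It follows that the total binding is at least a fixed
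multiple of the crossing number, and that it is conformally invariant up to a
bounded factor. By Bishop's theorem \cite{Bi}, it is finite for a planar curve
exactly when the curve belongs to the Weil--Petersson class. We also obtain a
Lieb--Thirring inequality with the critical exponent $\frac12$ at each fixed
coupling and, for loops, an exact trace formula (Theorem~\ref{loop}).

Two earlier contacts between these subjects should be mentioned. The same
inequalities for mean chords show that the circle is optimal for leaky loops
\cite{EHL, BFK} and for knot energies \cite{ACF}. Recently Martino and Wang
\cite{MW} expressed the M\"obius energy of a planar Jordan curve through the
Hilbert--Schmidt norm of a Grunsky-type operator. The sum $\sum_j\theta_j$
itself is the analogue, for the band $[\zeta_0,0]$, of the eigenvalue term in
the Szeg\H{o}-type sum rules for Jacobi matrices \cite{KS}.

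We start from the observation of \cite{EI, EK1} that bending adds a pointwise
nonnegative kernel to the Birman--Schwinger operator. There are two obstacles
to making it quantitative. The kinetic term grows only logarithmically with
the momentum, and the added kernel is nonlocal and need not be positive as an
operator. After the preliminaries of Sections~\ref{s:op} and \ref{s:en}, we
overcome them by a multiscale analysis, which gives the upper bound in
Section~\ref{s:up} and the lower bound in Section~\ref{s:low}. It uses two
known one-dimensional inequalities, quoted where they are needed.

Throughout, $C$ denotes an absolute constant whose value may change from line
to line.


\section{The operator and its bound states} \label{s:op}

Let $\Gamma$ be given by a Lipschitz map $\gamma:\R\to\R^3$ with
$|\gamma'|=1$ a.e. We put
$$
 \rho=\rho(s,t):=|\gamma(s)-\gamma(t)|\,,\qquad \sigma=\sigma(s,t):=|s-t|\,,
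$$
so that $\rho\le\sigma$, and for $\kappa\ge0$
$$
 g_\kappa(r):=\frac{\e^{-\kappa r}}r\,,\qquad
 b_\kappa(s,t):=g_\kappa(\rho)-g_\kappa(\sigma)\ge0\,.
$$
A kernel and its integral operator are denoted by the same symbol. We assume
that
\begin{description}
 \item{(a1)} $\rho\ge c\,\sigma$ for some $c>0$,
 \vspace{-0.8ex}
 \item{(a2)} $b_\kappa$ is bounded on $L^2(\R)$ for every $\kappa>0$.
\end{description}
These assumptions serve to define the Hamiltonian; neither $c$ nor
$\|b_\kappa\|$ enters our estimates. They hold for the curves in the main
theorem of \cite{EK1}, and also for every curve of finite M\"obius energy
(Lemma~\ref{admis}).

We recall the construction of \cite[Sec.~3]{EK1}, which rests on Posilicano's
resolvent formula \cite{Po} and needs only (a1) and (a2). Let
$R^\kappa:=(-\Delta+\kappa^2)^{-1}$, and let $G_\kappa:L^2(\R)\to L^2(\R^3)$
be the bounded operator $f\mapsto R^\kappa(f\delta_\Gamma)$. With $p=-i\,d/ds$
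set
$$
 a_\kappa:=\ln\Big(1+\frac{p^2}{\kappa^2}\Big),\quad
 X_\kappa:=b_\kappa-a_\kappa,\quad
 Q^\kappa:=\frac{\psi(1)-\ln(\kappa/2)}{2\pi}+\frac{X_\kappa}{4\pi}\,,
$$
where $-\psi(1)$ is Euler's constant. Then
\begin{equation} \label{Qdiff}
 Q^\kappa-Q^\lambda=(\lambda^2-\kappa^2)\,G_\lambda^*G_\kappa\,,
\end{equation}
and the Hamiltonian $H_\alpha$ with coupling $\alpha\in\R$ is the self-adjoint
operator satisfying
\begin{equation} \label{resolv}
 (H_\alpha+\lambda^2)^{-1}=R^\lambda
 +G_\lambda(\alpha-Q^\lambda)^{-1}G_\lambda^*
\end{equation}
for all large $\lambda$. For a straight line its spectrum is
$[\zeta_0,\infty)$, where
$$
 \zeta_0=-\kappa_0^2\,,\qquad \kappa_0=2\,\e^{\psi(1)-2\pi\alpha}.
$$

Write the eigenvalues of $H_\alpha$ below $\zeta_0$, with multiplicities, as
$E_j=\zeta_0\cosh^2\theta_j$ with $\theta_j>0$. Thus $\theta_j$ behaves like
$\kappa_0^{-1}(\zeta_0-E_j)^{1/2}$ for weakly bound states and like
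$\frac12\ln(E_j/\zeta_0)$ for deep ones. We define the \emph{binding} and the
\emph{total binding} by
$$
 \Theta(\alpha):=\sum_j\theta_j\,,\qquad
 \TT(\Gamma):=\int_\R\Theta(\alpha)\,d\alpha\,,
$$
with $\Theta(\alpha):=\infty$ if the spectrum below $\zeta_0$ is not discrete.

For a self-adjoint $A$ let $N(\nu,A)$ be the dimension of its spectral
subspace for $(\nu,\infty)$, and let $A_+$ be its positive part. Put
$$
 \Lambda(\kappa):=\Tr\,(X_\kappa)_+^{1/2}+\Tr\,(X_\kappa)_+\in[0,\infty]\,.
$$

\begin{lemma} \label{BS}
The operators $Q^\kappa$ are nonincreasing in $\kappa$, and we have
\begin{gather}
 \Theta(\alpha)=\int_0^\infty
 N\big(2\ln\cosh\theta,\,X_{\kappa_0\cosh\theta}\big)\,d\theta\,,
 \label{Theta} \\
 \frac1{6\pi}\int_0^\infty\Lambda(\kappa)\,\frac{d\kappa}\kappa
 \le\TT(\Gamma)\le
 \frac1{2\pi}\int_0^\infty\Lambda(\kappa)\,\frac{d\kappa}\kappa\,.
 \label{TLambda}
\end{gather}
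\end{lemma}
\begin{proof}
For $0<\kappa<\lambda$ the operator $S:=(\lambda^2-\kappa^2)^{-1}-R^\lambda$
is bounded, positive and boundedly invertible, and
$S^{-1}G_\lambda=(\lambda^2-\kappa^2)G_\kappa$. Hence (\ref{Qdiff}) reads
$Q^\kappa-Q^\lambda=G_\lambda^*S^{-1}G_\lambda\ge0$.

The kernel $b_\lambda$ decreases with $\lambda$, so
$D:=\alpha-Q^\lambda\ge1$ for $\lambda$ large. By (\ref{resolv}), the spectral
subspace of $H_\alpha$ for $(-\infty,-\kappa^2)$ then has the dimension
$N(0,G_\lambda D^{-1}G_\lambda^*-S)$. With $A:=S^{-1/2}G_\lambda D^{-1/2}$
this number equals
$$
 N(1,AA^*)=N(1,A^*A)=N(0,G_\lambda^*S^{-1}G_\lambda-D)
 =N(\alpha,Q^\kappa)\,,
$$
which is $N(2\ln(\kappa/\kappa_0),X_\kappa)$. This proves (\ref{Theta}).

Integrate (\ref{Theta}) over $\alpha$ and, at fixed $\theta$, substitute
$\kappa=\kappa_0\cosh\theta$. This gives
$$
 \TT(\Gamma)=\frac1{2\pi}\int_0^\infty
 \Tr\varphi\big((X_\kappa)_+\big)\,\frac{d\kappa}\kappa\,,\qquad
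 \varphi(\nu):=\arcosh\e^{\nu/2}.
$$
We have $\varphi(\nu)=\nu/2+\ln(1+\sqrt{1-\e^{-\nu}})$ and
$\cosh x\le\e^{x^2/2}$. Therefore
\begin{equation} \label{phi}
 \tfrac13(\sqrt\nu+\nu)\le\max\{\sqrt\nu,\nu/2\}\le\varphi(\nu)
 \le\sqrt\nu+\nu\,,
\end{equation}
and (\ref{TLambda}) follows.
\end{proof}

The operators $X_\kappa$ are real, so we work with real functions. We shall
use the identity
\begin{equation} \label{kin}
 (f,a_\kappa f)=\frac12\int_{\R^2}|f(s)-f(t)|^2\,g_\kappa(\sigma)\,ds\,dt\,,
\end{equation}
which follows from
$\int_\R(1-\cos px)\,g_\kappa(|x|)\,dx=\ln(1+p^2/\kappa^2)$, and the Schur
bound for a symmetric kernel $k\ge0$,
\begin{equation} \label{schur}
 |(f,kf)|\le\int_{\R^2}k(s,t)\,f(s)^2\,ds\,dt\,.
\end{equation}


\section{The M\"obius energy} \label{s:en}

For $\lambda\ge0$ define
$$
 \EE_\lambda(\Gamma):=\int_{\R^2}\Big(\frac1{\rho^2}-\frac1{\sigma^2}\Big)
 \,\e^{-\lambda\rho}\,ds\,dt\,.
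$$
The M\"obius energy is $\EE:=\EE_0$. To relate it to our kernels, note that
\begin{equation} \label{b0}
 b_0^2\le\frac{b_0}\rho\le\frac1{\rho^2}-\frac1{\sigma^2}\le\frac{2b_0}\rho\,.
\end{equation}
Furthermore, with the decreasing function $h(x):=(1+x)\e^{-x}$,
\begin{equation} \label{bk}
 b_\kappa=\int_\rho^\sigma h(\kappa r)\,\frac{dr}{r^2}\,,\qquad
 \frac12\,h(2\kappa\rho)\,b_0\le b_\kappa\le h(\kappa\rho)\,b_0\,.
\end{equation}
The lower bound is obtained by integrating only up to $\min\{\sigma,2\rho\}$.
Since $h(x)^2\le2\e^{-x}$, these inequalities give
\begin{equation} \label{bHS}
 \|b_\lambda\|_\HS^2\le2\,\EE_\lambda(\Gamma)\,.
\end{equation}

\begin{lemma} \label{admis}
If $\EE(\Gamma)<\infty$, then (a1) and (a2) hold.
\end{lemma}
\begin{proof}
Property (a2) follows from (\ref{bHS}). Property (a1) is well known
\cite{FHW}. To see it, take $s<t$ and $0\le x,y\le\sigma/4$. The pair
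$(s+x,t-y)$ has chord at most $\rho+x+y$ and arc at least $\sigma/2$.
Integration over $x,y$ gives $\EE(\Gamma)\ge\ln(\sigma/8\rho)-\frac14$.
\end{proof}

We shall examine the curve scale by scale. For $n\in\Z$, the dyadic intervals
$I\subset\R$ of length $\ell=2^{-n}$ are called the \emph{cells} of generation
$n$. The image of the midpoint of $I$ under $\gamma$ is denoted by $x_I$, so
that $|\gamma(s)-x_I|\le\ell/2$ on $I$. To generation $n$ we assign the
interval $K_n:=(2^{n-2},2^{n-1}]$ of the spectral parameter. Thus
$$
 \tfrac14<\kappa\ell\le\tfrac12\qquad\text{for }\kappa\in K_n\,.
$$


\section{Estimates from above} \label{s:up}

In this section we fix $\lambda>0$ with $\EE_{\lambda/40}(\Gamma)<\infty$. Let
$\Pi_n$ be the orthogonal projection onto the functions having mean zero on
every cell of generation $n$. These projections decrease strongly to zero as
$n\to\infty$. With $e_I:=\ell^{-1/2}\mathbf 1_I$, any $f\in L^2(\R)$
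decomposes as
\begin{equation} \label{dec}
 f=\sum_Ic_Ie_I+u\,,\qquad u=\Pi_nf\,.
\end{equation}
We denote the right neighbour of $I$ by $I^+$.

\begin{lemma} \label{haar}
Let $\kappa\in K_n$ and $\kappa\ge\lambda$. Then
\begin{gather}
 (f,a_\kappa f)\ge\frac16\sum_I|c_I-c_{I^+}|^2
 +\frac14\sum_{k\ge n}\|\Pi_ku\|^2, \label{haar1} \\
 (u,b_\kappa u)\le(u,b_\lambda u)+\frac1{16}\|u\|^2. \label{haar2}
\end{gather}
\end{lemma}
\begin{proof}
We use (\ref{kin}). If $s,t$ lie in one cell, then
$g_\kappa(\sigma)\ge\e^{-1/2}\sigma^{-1}\ge\frac14\sum_J|J|^{-1}$, where $J$
runs over the cells of generations $k\ge n$ containing both points. Moreover,
$(2|J|)^{-1}\int_{J^2}|f(s)-f(t)|^2\,ds\,dt=\int_J|\Pi_kf|^2$. These pairs
thus give the second term in (\ref{haar1}). If $s,t$ lie in adjacent cells,
then $g_\kappa(\sigma)\ge(2\e\ell)^{-1}$, and Jensen's inequality gives the
first term.

The inequality $Q^\kappa\le Q^\lambda$ means that
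$b_\kappa\le b_\lambda+\ln\frac{p^2+\kappa^2}{p^2+\lambda^2}$, and the
logarithm is at most $\kappa^2p^{-2}$. The function $u$ has a primitive which
vanishes at the endpoints of all cells. Hence
$\|p^{-1}u\|\le\ell\|u\|/\pi$ by Wirtinger's inequality, and (\ref{haar2})
follows.
\end{proof}

The rapidly oscillating part of $f$ is governed by the operator
$$
 Z_n:=\Pi_nb_\lambda\Pi_n-\frac14\sum_{k>n}\Pi_k\quad\text{on }\Ran\Pi_n\,.
$$
Its positive spectrum is discrete, because $b_\lambda$ is compact by
(\ref{bHS}). Let $z_n$ be the sum of those eigenvalues of $Z_n$ which exceed
$\frac18$. The next lemma treats all scales together, which compensates for
the slow growth of the kinetic term.

\begin{lemma} \label{high}
We have $\sum_{n\in\Z}z_n\le16\,\EE_\lambda(\Gamma)$.
\end{lemma}
\begin{proof}
Put $A_n:=\Pi_nb_\lambda\Pi_n-\Pi_{n+1}b_\lambda\Pi_{n+1}$. These operators
are mutually orthogonal in the Hilbert--Schmidt class, and
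$\sum_n\|A_n\|_\HS^2\le\|b_\lambda\|_\HS^2$. On
$\Ran(\Pi_n-\Pi_{n+1})\oplus\Ran\Pi_{n+1}$ we have
$$
 Z_n=A_n+0\oplus(Z_{n+1}-\tfrac14)\le A_n+0\oplus(Z_{n+1}-\tfrac14)_+\,.
$$
The last two terms are also Hilbert--Schmidt orthogonal, because
$\Pi_{n+1}A_n\Pi_{n+1}=0$. The minimax principle therefore gives
$$
 \Tr\,(Z_n)_+^2\le\|A_n\|_\HS^2+\Tr\,(Z_{n+1}-\tfrac14)_+^2\,.
$$
Since $\Tr\,(Z_n)_+^2\le\|\Pi_nb_\lambda\Pi_n\|_\HS^2\to0$ as $n\to\infty$,
summation yields
$$
 \sum_n\Tr\big[(Z_n)_+^2-(Z_n-\tfrac14)_+^2\big]\le\|b_\lambda\|_\HS^2\,.
$$
The function $\nu_+^2-(\nu-\frac14)_+^2$ is nonnegative, and it is at least
$\nu/8$ for $\nu\ge\frac18$. It remains to use (\ref{bHS}).
\end{proof}

To treat the cell averages we need a local measure of bending. Let $\chi_r$ be
the indicator of the set $\{(s,t):\rho<r<\sigma\}$, and let
$\omega(x):=x^{1/2}\e^{-x/20}$. For a cell $I$ of length $\ell$ put
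\begin{gather*}
 \varepsilon_I(r):=\frac1{r^2}\int_{I\times\R}\chi_r\,ds\,dt\,,\qquad
 \bar\varepsilon_I(r):=\varepsilon_I(r)+\varepsilon_I(2r)\,, \\
 \eta_I:=\int_0^\infty\bar\varepsilon_I(r)\,\omega(r/\ell)\,\frac{dr}r\,.
\end{gather*}
Set $y_n:=z_n+\sum_I\eta_I$, the sum running over generation $n$. We claim
that
\begin{equation} \label{ysum}
 \sum_{n:\,2^{n-1}\ge\lambda}y_n\le C\,\EE_{\lambda/40}(\Gamma)\,.
\end{equation}
Indeed, the sum of $\omega(2^nr)$ over these $n$ is at most
$C\e^{-\lambda r/20}$. The numbers $\eta_I$ thus contribute at most
$$
 C\int_{\R^2}\int_\rho^\sigma\e^{-\lambda r/40}\,\frac{dr}{r^3}\,ds\,dt
 \le C\,\EE_{\lambda/40}(\Gamma)\,,
$$
and the $z_n$ are covered by Lemma~\ref{high}.

By (\ref{bk}), for $\kappa\in K_n$ we have
\begin{equation} \label{btilde}
 b_\kappa\le C\,\e^{-\rho/10\ell}\,\tilde b\,,\qquad
 \tilde b:=\int_0^\infty\e^{-r/10\ell}\,\chi_r\,\frac{dr}{r^2}\,.
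\end{equation}
Call a cell \emph{light} if
$\eta_I\le\eta_*:=\frac12\int_3^4\omega(x)x^{-3}dx$, and \emph{heavy}
otherwise.

\begin{lemma} \label{cell}
Every cell of length $\ell$ satisfies
\begin{equation} \label{cell1}
 \frac1\ell\int_{I\times\R}\tilde b\,ds\,dt\le C\eta_I\,,\qquad
 \|\tilde be_I\|\le C\big(\eta_I^{1/2}+\eta_I^{3/4}\big)\,.
\end{equation}
Moreover, for any $x\in\R^3$, summation over the light cells of length $\ell$
gives
\begin{equation} \label{cell2}
 \sum_{I\ \mathrm{light}}\e^{-|x-x_I|/5\ell}\le C\,.
\end{equation}
\end{lemma}
\begin{proof}
The first expression in (\ref{cell1}) equals
$\int_0^\infty(r/\ell)\,\e^{-r/10\ell}\,\varepsilon_I(r)\,dr/r$, which is at
most $C\eta_I$.

For the second one, fix $t$ and $r$ and let $A:=\{s\in I:\rho(s,t)<r\}$. On
$A\times A$ we have $\rho<2r$, and $\sigma\le2r$ holds there on a set of
measure at most $4r|A|$. Hence $|A|^2-4r|A|\le4r^2\varepsilon_I(2r)$, and
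consequently
$$
 \int_I\chi_r(s,t)\,ds\le|A|\le r\big(4+2\,\varepsilon_I(2r)^{1/2}\big)\,.
$$
The integral of the left-hand side over $t$ is $r^2\varepsilon_I(r)$.
Combining these two facts we get
$$
 r^{-1}\|\chi_re_I\|\le2\,(r/\ell)^{1/2}
 \big(\bar\varepsilon_I(r)^{1/2}+\bar\varepsilon_I(r)^{3/4}\big)\,.
$$
Now integrate against $\e^{-r/10\ell}dr/r$ and apply Jensen's inequality for
the measure $\omega(r/\ell)\,dr/r$, whose total mass is an absolute constant.

Finally, suppose that $|x_I-x_{I'}|\le2\ell$ and $\dist(I,I')\ge4\ell$. Then
$\chi_r=1$ on $I\times I'$ for $3\ell<r<4\ell$, so $\eta_I\ge2\eta_*$. A cube
of side $\ell$ therefore contains the point $x_I$ for at most nine light
cells, and this implies (\ref{cell2}).
\end{proof}

We shall use the following inequality of Hundertmark and Simon
\cite[Thm.~2.8]{HS}. If $W\ge0$ is summable, then the eigenvalues $\mu_j>2$ of
the operator $c\mapsto(c_{i+1}+c_{i-1}+W_ic_i)_i$ on $\ell^2(\Z)$ satisfy
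\begin{equation} \label{HSi}
 \sum_j(\mu_j^2-4)^{1/2}\le\sum_iW_i\,.
\end{equation}
It is stated there for $W$ of finite support and extends by approximation.

\begin{lemma} \label{upper}
For each $n$ with $2^{n-1}\ge\lambda$ there is a self-adjoint operator $Y_n$
such that $\Tr\,(Y_n)_+^{1/2}+\Tr\,(Y_n)_+\le Cy_n$ and
\begin{equation} \label{upper1}
 N(\nu,X_\kappa)\le N(\nu,Y_n)+Cy_n\,,\qquad \Lambda(\kappa)\le Cy_n
\end{equation}
for all $\nu>0$ and all $\kappa\in K_n$ with $\kappa\ge\lambda$.
\end{lemma}
\begin{proof}
There are at most $Cy_n$ heavy cells in generation $n$. Let $P$ project onto
the span of the corresponding $e_I$, and put
$$
 F:=b_\kappa-(1-P)b_\kappa(1-P)=Pb_\kappa+(1-P)b_\kappa P\,.
$$
For a heavy cell, (\ref{btilde}) and (\ref{cell1}) give
$\|b_\kappa e_I\|\le C\eta_I$. Hence both the rank and the trace norm of $F$
are at most $Cy_n$.

Decompose $f$ as in (\ref{dec}). Then $(1-P)f=v+u$ with
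$v:=\sum_{I\ \mathrm{light}}c_Ie_I$. By (\ref{btilde}),
$$
 |(b_\kappa v)(t)|\le C\sum_{I\ \mathrm{light}}
 \e^{-|\gamma(t)-x_I|/10\ell}\,|c_I|\,(\tilde be_I)(t)\,.
$$
The Schwarz inequality and Lemma~\ref{cell} yield
$$
 \|b_\kappa v\|^2\le C\sum_{I\ \mathrm{light}}c_I^2\,\|\tilde be_I\|^2
 \le C\sum_I\eta_Ic_I^2\,.
$$
The same bound holds for $(v,b_\kappa v)$ by (\ref{schur}) and (\ref{cell1}).
Using $2(u,b_\kappa v)\le16\|b_\kappa v\|^2+\frac1{16}\|u\|^2$ and
(\ref{haar2}) we arrive at
$$
 (f,b_\kappa f)\le(f,Ff)+C_1\sum_I\eta_Ic_I^2+(u,b_\lambda u)+\frac18\|u\|^2
$$
with an absolute constant $C_1$. Let $Y_n$ be the operator on the span of all
the $e_I$ whose form is
$C_1\sum_I\eta_Ic_I^2-\frac16\sum_I|c_I-c_{I^+}|^2$. In view of (\ref{haar1})
we have shown that
\begin{equation} \label{major}
 X_\kappa\le F+Y_n\oplus(Z_n-\tfrac18)\,.
\end{equation}

Apply (\ref{HSi}) to $6Y_n+2$. Since
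$((2+6\nu)^2-4)^{1/2}\ge\sqrt\nu+\nu$ for $\nu\ge0$, this gives the stated
bound on the traces of $Y_n$. As $N(\frac18,Z_n)\le8z_n$, inequality
(\ref{major}) implies the first part of (\ref{upper1}), and also
$\Tr\,(X_\kappa)_+\le Cy_n$. The second part then follows from
$$
 \Tr\,(X_\kappa)_+^{1/2}\le\int_0^1N(x^2,X_\kappa)\,dx+\Tr\,(X_\kappa)_+\,.
$$
\end{proof}


\section{Estimates from below} \label{s:low}

We distinguish three contributions to the energy: places where many strands
crowd together, places where the curve departs from a line by a definite
amount, and the almost straight remainder. For the first two we use families
of trial functions. Suppose that unit vectors $f_i$ from the form domain of
$X_\kappa$ satisfy $\sum_i(f_i,g)^2\le D\|g\|^2$ for all $g$. Then
\begin{equation} \label{bessel}
 \sum_i(f_i,X_\kappa f_i)\le\sum_i(f_i,(X_\kappa)_+f_i)
 \le D\,\Lambda(\kappa)\,.
\end{equation}

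For a half-open dyadic cube $q\subset\R^3$ of side $2^{-n}$, let $m(q)$ be the
number of cells of generation $n$ with $x_I\in q$. It is finite by (a1). Put
$M:=208$ and
$$
 \Sigma_n:=\sum\big\{m(q)^2:\ q\text{ has side }2^{-n},\ m(q)\ge M\big\}\,.
$$
The square arises for the following reason. A crowded cube produces an
eigenvalue of $X_\kappa$ of order $m(q)$, and this eigenvalue persists over a
range of $\ln\kappa$ whose length is again of order $m(q)$.

\begin{lemma} \label{dense}
We have $\sum_n\Sigma_n\le C\int_0^\infty\Lambda(\kappa)\,d\kappa/\kappa$.
\end{lemma}
\begin{proof}
Fix $\kappa\in K_n$. Let $\mathcal F_n$ consist of the cubes $q$ of side
$r=2^{-n-j}$, where $j=j(q)\ge1$, which satisfy $m(q)\ge Mj$. For such a cube
let $A_q$ be the union of exactly $Mj$ of the cells counted by $m(q)$, and put
$f_q:=|A_q|^{-1/2}\mathbf 1_{A_q}$. Note that
$2^{-j-2}<\kappa r\le\frac14$.

On $A_q\times A_q$ we have $\rho<3r$. If in addition $\sigma\ge4r$, then
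(\ref{bk}) gives $b_\kappa\ge h(1)/(12r)\ge1/(20r)$. Thus
$(f_q,b_\kappa f_q)\ge(Mj-8)/20$. On the other hand, by (\ref{kin}), with $I$
any interval of length $r$,
\begin{align*}
 (f_q,a_\kappa f_q)&\le\frac1r\int_{I\times(\R\setminus I)}
 g_\kappa(\sigma)\,ds\,dt
 =\frac2r\int_0^\infty\min\{x,r\}\,g_\kappa(x)\,dx \\
 &\le4+2\ln\frac1{\kappa r}\le9j\,.
\end{align*}
Our choice of $M$ thus ensures that $(f_q,X_\kappa f_q)\ge j(q)$.

Next we select an almost orthogonal subfamily. If $j(q')=j(q)+k$ with
$k\ge0$, then
$$
 0\le(f_q,f_{q'})\le\big(|A_{q'}|/|A_q|\big)^{1/2}
 \le\big((1+k)2^{-k}\big)^{1/2}.
$$
The product vanishes unless $\dist(q,q')$ is at most the side of $q$. For
given $q'$ and $k$ this leaves at most $C$ cubes $q$. Take a finite
$\mathcal F\subset\mathcal F_n$ and put
$S_q:=\sum_{q'\in\mathcal F}(f_q,f_{q'})$. Then
$$
 \sum_{q\in\mathcal F}j(q)S_q\le2\sum_{q'\in\mathcal F}j(q')
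 \sum_{q:\,j(q)\le j(q')}(f_q,f_{q'})\le C_2\sum_{q\in\mathcal F}j(q)
$$
with an absolute constant $C_2$. The cubes with $S_q\le2C_2$ therefore carry
at least half of $\sum_{\mathcal F}j(q)$. By the Schur test, the Gram matrix
of their trial functions has norm at most $2C_2$. Applying (\ref{bessel}) to
them and exhausting $\mathcal F_n$, we obtain
$$
 \sum_{q\in\mathcal F_n}j(q)\le4C_2\,\Lambda(\kappa)\,.
$$

Integrate this over $K_n$ against $d\kappa/\kappa$ and sum over $n$. A cube
with $m(q)\ge M$ appears once with each $j=1,\dots,\lfloor m(q)/M\rfloor$, and
these numbers add up to at least $m(q)^2/(8M^2)$.
\end{proof}

In the next two lemmas we fix $\kappa\in K_n$ and take $1/\kappa$ as the unit
of length. Then $\kappa=1$, the cells and cubes of generation $n$ have size
$\ell\in(\frac14,\frac12]$, and $a_1\le p^2$. We write $\Lambda$ for
$\Lambda(\kappa)$, which is unchanged by the rescaling.

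Call a cell $I$ \emph{marked} if
$$
 \int_{I\times\R}b_1\,\mathbf 1_{\{\rho\le10\}}\,ds\,dt
 >\delta:=\tfrac14\big(g_1(7)-g_1(8)\big)\,.
$$
Unmarked cells stay away from other strands, in the sense that
\begin{equation} \label{apart}
 \rho(s,t)\ge5\quad\text{if $s$ lies in an unmarked cell and }
 \sigma(s,t)>10\,.
\end{equation}
Indeed, otherwise we would have $\rho\le7$ and $\sigma\ge8$ on
$I\times[t-1,t+1]$, where $I\ni s$, and this set would contribute at least
$8\ell\delta>\delta$.

Let $\PP$ be the number of pairs of cells $(I,I')$ with $I$ marked and
$|x_I-x_{I'}|\le2$. In particular, there are at most $\PP$ marked cells.

\begin{lemma} \label{marked}
We have $\PP\le C(\Sigma_n+\Lambda)$.
\end{lemma}
\begin{proof}
Consider the dyadic cubes $q$ of side $\ell$ which contain $x_I$ for some
marked $I$. For each of them let $T_q\subset\R$ be the set of midpoints of all
cells $I'$ with $\dist(x_{I'},q)\le11$. Then $\PP\le\sum_q(\#T_q)^2$.

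The points $x_{I'}$ in question lie in the cubes $q'$ with
$\dist(q,q')\le11$, whose number is bounded by an absolute constant $C_3$. If
$\#T_q>m_*:=C_3M$, one of them has $m(q')\ge\#T_q/C_3\ge M$. Such cubes $q$
thus contribute at most $C\Sigma_n$. It remains to show that there are at most
$C\Lambda$ cubes with $\#T_q\le m_*$.

For each of these put
$$
 f_q(s):=\min\big\{1,\,(2-\dist(s,T_q)/L)_+\big\}\,,\qquad L:=4m_*/\delta\,.
$$
This nonnegative function equals one on a marked cell $I$, and at every $t$
such that $\rho(s,t)\le10$ for some $s\in I$. Hence $(f_q,b_1f_q)\ge\delta$.
Moreover, $\|f_q'\|^2\le2m_*/L=\delta/2$ and $\|f_q\|^2\le4Lm_*$. Therefore
$(f_q,X_1f_q)\ge C^{-1}\|f_q\|^2$.

If $f_q(s)\ne0$, then $\dist(\gamma(s),q)\le2L+11$, so each $s$ lies in at
most $C$ of the supports. By the Schwarz inequality, the normalized functions
satisfy the hypothesis of (\ref{bessel}) with $D=C$. This bounds their number
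by $C\Lambda$.
\end{proof}

For the almost straight part we use the reverse Lieb--Thirring inequality of
Glaser, Grosse and Martin \cite{GGM} and Schmincke \cite{Sch}. If $W$ is real,
integrable and compactly supported, then the positive eigenvalues $\mu_j$ of
$d^2/ds^2+W$ on $L^2(\R)$ satisfy
\begin{equation} \label{rev}
 \sum_j\mu_j^{1/2}\ge\frac14\int_\R W\,ds\,.
\end{equation}
The passage from smooth to integrable $W$ is by approximation, since the
eigenvalues converge and their number stays bounded. It is important for us
that $W$ may change sign.

Let $J$ be a bounded interval, and let $\Omega$ be what remains of it when the
marked cells are removed. Split the restriction of $b_1$ to
$\Omega\times\Omega$ into the part $k$ where $\sigma\le10$ and the part $k'$
where $\sigma>10$. Put
$$
 V(s):=\int_\R k(s,t)\,dt\,,\qquad U(s):=\int_\R k'(s,t)\,dt\,.
$$
Then $\int_IV\le\delta<1$ for every cell $I$, and $U$ is bounded by
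(\ref{apart}).

\begin{lemma} \label{weak}
We have $\int_\R(V-U)\,ds\le C(\Lambda+\PP)$.
\end{lemma}
\begin{proof}
For $f\in H^1(\R)$,
$$
 (f,kf)=\int_\R Vf^2\,ds-\frac12\int_{\R^2}k(s,t)\,|f(s)-f(t)|^2\,ds\,dt\,.
$$
On the support of $k$ we have
$|f(s)-f(t)|^2\le10\int_{s-10}^{s+10}|f'|^2$. As $\int_IV<1$ for all cells,
the last double integral is at most $C\|f'\|^2$. Thus there is an absolute
constant $C_4\ge1$ such that
\begin{equation} \label{loc}
 (f,(k-a_1)f)\ge\int_\R Vf^2\,ds-C_4\|f'\|^2.
\end{equation}

Let $\mu_1\ge\mu_2\ge\dots$ be the positive eigenvalues associated with the
form
$$
 S[f]:=\int_\R(V-U)f^2\,ds-C_4\|f'\|^2.
$$
The bound $\int_IV<1$ and the Sobolev inequality on each cell give
$\mu_1\le C$. For $f\ge0$ we have $(f,b_1f)\ge(f,kf)$, hence
$(f,X_1f)\ge S[f]$. Since the first eigenfunction is nonnegative, it follows
that also $\mu_1^{1/2}\le\Lambda$.

If $f$ vanishes outside $\Omega$, then (\ref{loc}), together with
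(\ref{schur}) applied to $k'$, gives $(f,X_1f)\ge S[f]$ regardless of the sign
of $f$. The set $\Omega$ is a finite union of intervals with $d\le2+2\PP$
endpoints. The span of the first $j+d$ eigenfunctions of $S$ contains a
$j$-dimensional subspace of functions vanishing at these endpoints. For $f$ in
this subspace,
$$
 S[\mathbf 1_\Omega f]\ge S[f]\ge\mu_{j+d}\|f\|^2.
$$
In particular $f\mapsto\mathbf 1_\Omega f$ is injective there, and the $j$-th
minimax value of $X_1$, counted from above, is at least $\mu_{j+d}$.
Consequently,
$$
 \sum_j\mu_j^{1/2}\le\Lambda+(2+2\PP)\,\mu_1^{1/2}\le3\Lambda+C\PP\,.
$$
The claim now follows from (\ref{rev}) with $W=(V-U)/C_4$.
\end{proof}

The loss $\int U$ comes from the tunneling between distant strands. We do not
control it at a single scale, but it can be absorbed after an integration over
$\kappa$.

\begin{lemma} \label{lower}
We have $\EE(\Gamma)\le C\int_0^\infty\Lambda(\kappa)\,d\kappa/\kappa$.
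\end{lemma}
\begin{proof}
Keeping $\kappa=1$ for the moment, we integrate $b_0$ over the pairs in
$J\times J$ with $\frac12<\rho\le1$. There $b_0\le2$, so the pairs with $s$ or
$t$ in a marked cell contribute at most $4\ell^2\PP\le\PP$. The other pairs
have $\sigma\le10$ by (\ref{apart}), and $b_0\le2b_1/h(2)\le5b_1$ by
(\ref{bk}). They contribute at most $5\int V$. Furthermore, (\ref{apart}) and
(\ref{bk}) bound $\int U$ by the integral of $h(\rho)b_0$ over the pairs in
$J\times J$ with $\rho\ge5$.

Apply Lemmas~\ref{marked} and \ref{weak} and return to the original units. For
$\kappa\in K_n$ we get
\begin{multline*}
 \kappa\int_{J^2}b_0\,\mathbf 1_{\{1/2<\kappa\rho\le1\}}\,ds\,dt \\
 \le C\big(\Lambda(\kappa)+\Sigma_n\big)
 +5\kappa\int_{J^2}h(\kappa\rho)\,b_0\,
 \mathbf 1_{\{\kappa\rho\ge5\}}\,ds\,dt\,.
\end{multline*}
We integrate this inequality against $d\kappa/\kappa$ over $(0,\bar\kappa]$.
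The quantity
$$
 \mathcal I:=\int_{J^2}\frac{b_0}\rho\,
 \mathbf 1_{\{\rho\ge1/\bar\kappa\}}\,ds\,dt
$$
is finite, and the left-hand side gives at least $\frac12\mathcal I$. Since
$\int_5^\infty h=7\e^{-5}$, the last term gives at most
$35\,\e^{-5}\,\mathcal I\le\frac14\mathcal I$. By Lemma~\ref{dense},
$$
 \mathcal I\le C\int_0^\infty\Lambda(\kappa)\,\frac{d\kappa}\kappa\,.
$$
It remains to let $\bar\kappa\to\infty$ and $J\uparrow\R$, and to use
(\ref{b0}).
\end{proof}


\section{Binding, energy, and knots}

The main result is now a matter of collecting the estimates.

\begin{theorem} \label{main}
There is an absolute constant $C$ such that every curve $\Gamma$ with the
properties (a1) and (a2), in particular every curve of finite M\"obius energy,
satisfies
\begin{equation} \label{main1}
 C^{-1}\,\EE(\Gamma)\le\int_\R\sum_j\theta_j(\alpha)\,d\alpha
 \le C\,\EE(\Gamma)\,,
\end{equation}
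infinite values being allowed. Moreover, for each $\alpha\in\R$,
\begin{equation} \label{main2}
 \sum_j\theta_j(\alpha)\le C\int_{\R^2}
 \Big(\frac1{\rho^2}-\frac1{\sigma^2}\Big)\,
 \e^{-\kappa_0\rho/40}\,ds\,dt\,,
\end{equation}
and the spectrum of $H_\alpha$ below $\zeta_0$ is discrete whenever the last
integral converges.
\end{theorem}
\begin{proof}
The lower bound in (\ref{main1}) follows from Lemma~\ref{lower} and
(\ref{TLambda}). If $\EE(\Gamma)<\infty$, then Lemma~\ref{upper} and
(\ref{ysum}) give
$\int_\lambda^\infty\Lambda(\kappa)\,d\kappa/\kappa\le C\,\EE(\Gamma)$ for
every $\lambda>0$. Letting $\lambda\to0$ we get the upper bound.

To prove (\ref{main2}), take $\lambda=\kappa_0$ in Section~\ref{s:up}. The
$\theta\ge0$ with $\kappa_0\cosh\theta\in K_n$ form an interval of length at
most $\arcosh2$, which is empty unless $2^{n-1}\ge\kappa_0$. By (\ref{upper1})
and (\ref{phi}), this interval contributes to (\ref{Theta}) at most
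$$
 Cy_n+\int_0^\infty N(2\ln\cosh\theta,Y_n)\,d\theta
 =Cy_n+\Tr\varphi\big((Y_n)_+\big)\le Cy_n\,.
$$
Summation by means of (\ref{ysum}) concludes the proof.
\end{proof}

By (a1), the set $\hat\Gamma:=\Gamma\cup\{\infty\}$ is a knot in
$S^3=\R^3\cup\{\infty\}$. We recall some facts from \cite{BFHW, FHW}. The
energy of a closed curve is defined by the same integral, with $\sigma$ the
shorter arc distance. It is at least $4$, with equality only for circles. It
is invariant under M\"obius transformations, except that it drops by $4$ when
a point of the curve is sent to infinity. A curve of finite energy is tame,
and its crossing number is at most $\EE/2\pi$ if the curve is infinite and at
most $(\EE-4)/2\pi$ if it is closed. Finally, Bishop \cite{Bi} proved that a
closed planar Jordan curve is a Weil--Petersson curve if and only if it is
rectifiable and has finite energy. Together with Lemma~\ref{admis}, these
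facts turn (\ref{main1}) into the following statements.

\begin{corollary} \label{knots}
Let $\Gamma$ satisfy (a1) and (a2).
\begin{description}
 \item{(i)} If $\TT(\Gamma)<\infty$, then the knot $\hat\Gamma$ is tame and
 its crossing number is at most $C\,\TT(\Gamma)$. In particular, a bound on
 the total binding leaves only finitely many knot types.
 \item{(ii)} If $\TT(\Gamma)<\infty$ and a M\"obius transformation maps
 $\hat\Gamma$ onto $\Gamma'\cup\{\infty\}$, then
 $C^{-1}\TT(\Gamma)\le\TT(\Gamma')\le C\,\TT(\Gamma)$.
 \item{(iii)} If $\Gamma$ lies in a plane, then $\TT(\Gamma)<\infty$ holds if
 and only if $\hat\Gamma$ is a Weil--Petersson curve.
\end{description}
\end{corollary}

For a loop the relation between the spectrum and the energy becomes an
identity. Let $\Gamma$ be a simple closed $C^2$ curve. By \cite{BFK}, the
number $-\kappa^2<0$ is an eigenvalue of $H_\alpha$ exactly when $\alpha$ is an
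eigenvalue of the self-adjoint operator in $L^2(\Gamma)$ which acts on
Lipschitz functions as
\begin{equation} \label{Qloop}
 (Q^\kappa f)(s)=\lim_{\epsilon\to0}\Big[\frac1{4\pi}
 \int_{\sigma>\epsilon}g_\kappa(\rho)f(t)\,dt
 +\frac{\ln2\epsilon}{2\pi}\,f(s)\Big]\,.
\end{equation}
The parameter $\alpha$ of \cite{BFK} differs from ours by an additive
constant. For every $\kappa\ge0$ this operator is bounded above and has a
compact resolvent. Its eigenvalues $\alpha_1(\kappa)\ge\alpha_2(\kappa)\ge\dots$
decrease continuously with $\kappa$. Thus $\alpha_j(0)$ is the coupling at
which the $j$-th bound state emerges from the continuum. We mark by a
superscript $\circ$ the quantities referring to the circle of the same length.
The proof of the following result is given in the appendix.

\begin{theorem} \label{loop}
For a simple closed $C^2$ curve and any $\kappa\ge0$ we have
$\sum_j(\alpha_j(\kappa)-\alpha_j^\circ(\kappa))=0$ and
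$$
 16\pi^2\sum_j\big(\alpha_j(\kappa)^2-\alpha_j^\circ(\kappa)^2\big)
 =\iint\big(g_\kappa(\rho)^2-g_\kappa(\rho^\circ)^2\big)\,ds\,dt\,,
$$
both series being absolutely convergent. In particular,
\begin{equation} \label{trace}
 \EE(\Gamma)=4+16\pi^2\sum_j\big(\alpha_j(0)^2-\alpha_j^\circ(0)^2\big)\,.
\end{equation}
\end{theorem}

\begin{remarks}
{\rm (a) Dilating a curve by a factor $r$ has the same effect on the
$\theta_j$ as replacing $\alpha$ by $\alpha-\frac1{2\pi}\ln r$. Hence
$2\pi\TT(\Gamma)$ is also the binding of $r\Gamma$ at any fixed coupling,
integrated against $dr/r$. The lower bound in (\ref{main1}) is asserted only
for this integral, and we have not tried to optimize the constants.
\\[.5em]
(b) The linear dependence on the crossing number in Corollary~\ref{knots}
cannot be improved. Tie $n$ congruent, equally spaced smooth trefoils in a
straight line. The crossing number is $3n$. The integrand of $\EE$ is
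$\mathcal O(\min\{1,\sigma^{-2}\})$ uniformly in $n$, and it is
$\mathcal O(n\sigma^{-3})$ when $s,t$ lie on opposite straight ends. Thus
$\EE$, and with it $\TT$, is $\mathcal O(n)$.
\\[.5em]
(c) Let a $C^2$ curve satisfy (a1) and have two straight ends which are not
parallel. Then $\EE=\infty$, so its total binding is infinite, while the
right-hand side of (\ref{main2}) is finite for every $\alpha$.
\\[.5em]
(d) The thresholds $\alpha_j(0)$ of a loop determine its length. Indeed,
$\alpha_j(0)-\alpha_j^\circ(0)\to0$, and a dilation by $r$ shifts all the
$\alpha_j^\circ(0)$ by $\frac1{2\pi}\ln r$. By (\ref{trace}) they therefore
determine the M\"obius energy. It follows that the circle is determined by its
thresholds, and that the loops sharing a given sequence of thresholds belong
to finitely many knot types.}
\end{remarks}


\section*{Appendix: proof of Theorem~\ref{loop}}

Fix $\kappa\ge0$, and write $Q$ and $Q^\circ$ for the operators (\ref{Qloop})
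of the loop and of the circle, both parametrized by arc length. Then
$Q=Q^\circ+\beta/4\pi$, where $\beta$ is the integral operator with the kernel
$g_\kappa(\rho)-g_\kappa(\rho^\circ)$.

First we check that this kernel is Lipschitz and vanishes on the diagonal. We
have $\gamma'(x)\cdot\gamma'(y)=1+\mathcal O(|x-y|^2)$. For small
$\sigma=s-t>0$ the formulae
$$
 \rho^2=\int_t^s\!\!\int_t^s\gamma'(x)\cdot\gamma'(y)\,dx\,dy\,,\qquad
 \rho\,\partial_s\rho=\int_t^s\gamma'(x)\cdot\gamma'(s)\,dx
$$
thus give $\rho=\sigma+\mathcal O(\sigma^3)$ and
$\partial_s\rho=1+\mathcal O(\sigma^2)$. The same is true for $\rho^\circ$.
Since $g_\kappa'(r)=\mathcal O(r^{-2})$ and
$g_\kappa''(r)=\mathcal O(r^{-3})$, we get $\beta=\mathcal O(\sigma)$ and
$\partial_s\beta=\mathcal O(1)$. The case $s<t$ is analogous, and away from
the diagonal $\beta$ is $C^2$.

Consequently $(1+p^2)^{1/2}\beta$ is a Hilbert--Schmidt operator. By the
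rotational symmetry of the circle,
$$
 4\pi(Q^\circ f)(s)=\int g_\kappa(\rho^\circ(s,x))\,\big(f(x)-f(s)\big)\,dx
 +c_\kappa f(s)
$$
with a constant $c_\kappa$. This is a Fourier multiplier of logarithmic
growth, so $(1+p^2)^{-1/2}$ and $Q^\circ(1+p^2)^{-1/2}$ are Hilbert--Schmidt
too. Hence $\beta$ and $Q^\circ\beta$ are of trace class. The kernel of
$4\pi Q^\circ\beta$ is
$$
 \int g_\kappa(\rho^\circ(s,x))\,\big(\beta(x,t)-\beta(s,t)\big)\,dx
 +c_\kappa\beta(s,t)\,,
$$
and it is continuous by dominated convergence. Both traces are therefore
integrals over the diagonal,
$$
 \Tr\beta=0\,,\qquad
 4\pi\Tr Q^\circ\beta=\iint g_\kappa(\rho^\circ)\,\beta\,ds\,dt\,.
$$
Since $\beta$ maps $L^2$ into the domain of $Q^\circ$, the squares of $Q$ and
$Q^\circ$ have the same domain. Their difference is of trace class, and
\begin{align*}
 16\pi^2\Tr\big(Q^2-(Q^\circ)^2\big)
 &=\iint\big(2g_\kappa(\rho^\circ)\beta+\beta^2\big)\,ds\,dt \\
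 &=\iint\big(g_\kappa(\rho)^2-g_\kappa(\rho^\circ)^2\big)\,ds\,dt\,.
\end{align*}

Finally, let $A$ be a semibounded self-adjoint operator with a compact
resolvent, and let $W$ be self-adjoint and of trace class. The $j$-th
eigenvalues of $A+W$ and $A$ differ by
$\int_0^1(\phi_j(\tau),W\phi_j(\tau))\,d\tau$, where $\{\phi_j(\tau)\}$ is a
suitable orthonormal eigenbasis of $A+\tau W$. These differences are therefore
absolutely summable, and their sum is $\Tr W$. Apply this to the pair
$a-Q^\circ$, $a-Q$ and to the pair of their squares, with $a$ so large that
both operators are positive. This yields the two sum rules. At $\kappa=0$ the
second one is (\ref{trace}), because the circle has energy $4$.


\end{document}
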